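\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ex}{ex}
\newcommand{\dK}{\vec K_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\IH}{\textup{(IH)}}

\title{\textbf{Antidirected forests in digraphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented forest is antidirected if it has no directed path of length
two. Liu and Gao proved that, for $k\ge2$, a digraph of order $n$ with
more than
\[
 2\max\left\{\binom{2k-1}{2},\ (k-1)\left(n-\frac k2\right)\right\}
\]
arcs contains all antidirected forests with $k$ arcs and no isolated
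vertices. We give a short, self-contained proof by induction on $n$.
A component with one arc is found by exchanging one vertex. If there is
no such component, we embed one component greedily and postpone one of
its leaves to the end. The proof needs neither the Erd\H{o}s--S\'os
counting method nor any theorem on matchings.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{antidirected forest} is an oriented forest in which no vertex
has both an in-neighbour and an out-neighbour. These are exactly the
oriented forests that a linear number of arcs can force in a digraph.
Graham~\cite{Graham70} obtained the first linear bound, and
Burr~\cite{Burr82} showed by a greedy embedding that $4kn$ arcs on $n$
vertices force each antidirected tree with $k$ arcs.

Addario-Berry, Havet, Linhares Sales, Reed and
Thomass\'e~\cite{ABHLRT13} conjectured that more than $(k-1)n$ arcs
suffice, which strengthens the Erd\H{o}s--S\'os conjecture. In 2026,
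GPT-6 Astra proved the Erd\H{o}s--S\'os conjecture by counting vertex
orderings (see~\cite[Appendix~B.4]{AB26}). The method was then extended
to antidirected trees and simplified~\cite{SSW26,RS26,Fred26}.

For undirected forests with $k$ edges and no isolated vertices,
Brandt~\cite{Brandt94} showed that the largest extremal number is that
of the matching $kK_2$, which Erd\H{o}s and Gallai~\cite{EG59} had
determined. Liu and Gao~\cite{LG26} established the directed version.
To state it, let $\cF_k$ consist of the antidirected forests that have
$k$ arcs and no isolated vertex. Let $m(D)$ count the arcs of a digraph
$D$, and let $\ex_{\rm dir}(n,F)$ be the largest value of $m(D)$ over
the digraphs of order $n$ with no copy of $F$.

\begin{theorem}[Liu and Gao~\cite{LG26}]\label{thm:main}
For $k\ge2$, a digraph $D$ of order $n$ with
\[
 m(D)>g_k(n):=2\max\left\{\binom{2k-1}{2},\
 (k-1)\left(n-\frac k2\right)\right\}
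\]
contains every $F\in\cF_k$. Furthermore,
$\max_{F\in\cF_k}\ex_{\rm dir}(n,F)=2\ex(n,kK_2)$ for all $n\ge1$.
\end{theorem}

The proof in~\cite{LG26} first carries the counting of orderings over
to forests, and then treats three ranges of $n$ separately. It uses the
Erd\H{o}s--Gallai theorem, the Gallai--Edmonds decomposition and a
series of polynomial inequalities. We give a proof that needs none of
these, treats all $n$ alike and relies on no outside result.

The proof has two cases. Suppose first that some component of $F$ is a
single arc. A non-isolated vertex of total degree at most $2k-2$ can be
deleted \emph{together with any neighbour}, and the pair supplies that
component. Deleting the pair, and not the vertex alone, is what removes
the distinction between ranges of $n$. If all total degrees are at least
$2k-1$, then any copy of the other components can be completed to $F$
after exchanging at most one vertex. Suppose next that all components
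have at least two arcs. We embed one component greedily except for a
leaf, embed the others by induction, and add the leaf last. Only the
last step needs a degree as large as $|V(F)|-1$, and it needs this in
one direction only. A subdigraph with unequal bounds on outdegrees and
indegrees is therefore enough.

Several ingredients have earlier sources. The inequalities for $g_k$ in
Lemma~\ref{lem:delete} are from~\cite[Lemma~2.14]{LG26}. That paper also
treats single-arc components separately, and reserves a vertex or an arc
for such a component before applying
induction~\cite[Propositions~2.20 and~2.21]{LG26}.
Lemma~\ref{lem:core} is a form of the standard passage to a subgraph of
large minimum degree, used for antidirected trees
in~\cite{Burr82,KS23} and, with unequal bounds, in~\cite{ST24}.
Lemma~\ref{lem:exchange} extends the classical augmentation of a
matching along a path of length three. Replacing a vertex of an embedded
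tree by an unused vertex is also a familiar device for undirected
forests; compare~\cite{Brandt94,GM11}.

Section~\ref{sec:prelim} contains the three lemmas, and
Section~\ref{sec:main-proof} contains the induction.

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs are finite and loopless, with at most one arc in each direction
between any two vertices.

\subsection{Notation}

Throughout, $D$ is a digraph of order $n$. Two vertices are
\emph{adjacent}, or \emph{neighbours}, if at least one arc joins them.
They form a \emph{digon} if both arcs do. The \emph{total degree} $d(v)$
counts the arcs of $D$ that enter or leave $v$. For sets
$X,Y\subseteq V(D)$, which may overlap, $m(X,Y)$ counts the arcs with
tail in $X$ and head in $Y$. The notation $H\subseteq D$ means that $D$
has a subdigraph isomorphic to $H$, not necessarily induced. We use
$\dK$ for a single arc and $\sqcup$ for disjoint union.

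It is convenient to write the threshold as
\[
 g_k(n)=(k-1)\max\{4k-2,\ 2n-k\}.
\]
We use this formula for all $k\ge1$, so $g_1(n)=0$. Note that $g_k(n)$
is nondecreasing in $n$. A forest $F\in\cF_k$ with $c$ components has
$k+c\le2k$ vertices, and $m(D)>g_k(n)$ forces $n(n-1)>(2k-1)(2k-2)$.
Hence
\begin{equation}\label{eq:order}
 m(D)>g_k(n)\quad\Longrightarrow\quad n\ge2k\ge|V(F)|.
\end{equation}

\subsection{Vertex deletion}

\begin{lemma}\label{lem:delete}
Let $k\ge2$ and $m(D)>g_k(n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W$ is a set of $j<k$ vertices, then $m(D-W)>g_{k-j}(n-j)$.
\item If $u,w$ are distinct vertices and $d(u)\le2k-2$, then
$m(D-\{u,w\})>g_{k-1}(n-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\max\{4k-2,2n-k\}$. Since $g_k(n)=(k-1)\mu$ and $\mu\ge2n-k$,
\begin{align*}
 g_{k-1}(n-1)&\le(k-2)(\mu-1)\le g_k(n)-(2n-2),\\
 g_{k-1}(n-2)&\le(k-2)(\mu-3)\le g_k(n)-(2n+2k-6).
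\end{align*}
A vertex meets at most $2n-2$ arcs, so the first line gives (i) for
$j=1$. Deleting the vertices of $W$ one at a time gives (i) in general.
In (ii), at most $(2k-2)+2(n-2)=2n+2k-6$ arcs meet $\{u,w\}$, and the
second line applies.
\end{proof}

\subsection{Large outdegrees and indegrees}

\begin{lemma}\label{lem:core}
Let $a,b\in\{0,\ldots,n\}$ and $m(D)>(a+b)n-ab$. Then there are nonempty
sets $X,Y\subseteq V(D)$, not necessarily disjoint, such that each
vertex of $X$ has more than $a$ out-neighbours in $Y$, and each vertex
of $Y$ has more than $b$ in-neighbours in $X$.
\end{lemma}

\begin{proof}
Choose $X,Y$ with $|X|+|Y|$ least subject to
\[
 |X|\ge b,\qquad |Y|\ge a,\qquad m(X,Y)>a|X|+b|Y|-ab.
\]
This is possible because $X=Y=V(D)$ qualifies. If $|X|=b$ or $|Y|=a$,
the last condition reads $m(X,Y)>|X||Y|$, which is absurd. Thus $|X|>b$
and $|Y|>a$. A vertex of $X$ with at most $a$ out-neighbours in $Y$
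could now be removed from $X$ without violating any condition. Likewise,
a vertex of $Y$ with at most $b$ in-neighbours in $X$ could be removed
from $Y$. By minimality there are no such vertices.
\end{proof}

\subsection{Exchanging a vertex}

\begin{lemma}\label{lem:exchange}
Let $T$ be an oriented tree in $D$ with $j\ge1$ arcs, and let $u,v$ be
distinct vertices outside $T$. If more than $4j$ arcs join $\{u,v\}$ and
$V(T)$, counting both directions, then
$T\sqcup\dK\subseteq D[V(T)\cup\{u,v\}]$.
\end{lemma}

\begin{proof}
It suffices to find $y\in V(T)$ such that one of $u,v$ forms a digon
with every vertex of $T-y$, and the other is adjacent to $y$. The former
then replaces $y$ in $T$, and an arc between the latter and $y$ gives
$\dK$.

Of the $4(j+1)$ possible arcs between $\{u,v\}$ and $V(T)$, at most
three are missing. By symmetry, assume that at most one is missing at
$u$. If none is missing at $u$, take for $y$ any neighbour of $v$ in
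$T$; there is one because $2(j+1)>3$. Otherwise let $y$ be the end in
$T$ of the arc missing at $u$. Then $u$ forms a digon with every vertex
of $T-y$, so we are done if $v$ is adjacent to $y$. If it is not, then
all three missing arcs meet $y$. In that case $v$ forms a digon with
every vertex of $T-y$, and $u$ is adjacent to $y$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

We use induction on $n$, for all $k\ge1$ at once. Let \IH\ be the
statement that, for all $k'\ge1$ and $n'<n$, a digraph of order $n'$
with more than $g_{k'}(n')$ arcs contains every member of $\cF_{k'}$.

\subsection{Forests with a single-arc component}

\begin{proposition}\label{prop:single}
Assume \IH, and let $k\ge2$ and $m(D)>g_k(n)$. If $F=F'\sqcup\dK$ with
$F'\in\cF_{k-1}$, then $F\subseteq D$.
\end{proposition}

\begin{proof}
Suppose that $d(u)\le2k-2$ for some vertex $u$. If $u$ is isolated, then
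$m(D-u)>g_k(n-1)$, and \IH\ gives $F\subseteq D-u$. If $u$ has a
neighbour $w$, then Lemma~\ref{lem:delete}(ii) and \IH\ give
$F'\subseteq D-\{u,w\}$, and an arc between $u$ and $w$ completes $F$.

Now suppose that every total degree is at least $2k-1$. By
Lemma~\ref{lem:delete}(i) with $j=1$ and \IH, there is a copy of $F'$ in
$D$. By~\eqref{eq:order}, two distinct vertices $u,v$ lie outside it. We
may assume that no arc has both ends outside the copy, since such an arc
completes $F$. The number of arcs joining $\{u,v\}$ and the copy is then
\[
 d(u)+d(v)\ge4k-2>4m(F').
\]
So some component $T$ of the copy is joined to $\{u,v\}$ by more than
$4m(T)$ arcs. Lemma~\ref{lem:exchange} gives $T\sqcup\dK$ on
$V(T)\cup\{u,v\}$, and together with the other components this is a copy
of $F$.
\end{proof}

\subsection{Forests without a single-arc component}

\begin{proposition}\label{prop:no-single}
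Assume \IH, and let $m(D)>g_k(n)$. If every component of $F\in\cF_k$ has
at least two arcs, then $F\subseteq D$.
\end{proposition}

\begin{proof}
Let $F$ have $c$ components, so that $k\ge2c$, and put
\[
 a=k+c-2=|V(F)|-2,\qquad b=k-2c.
\]
Let $T$ be any component, and let $j=m(T)$. The other components have at
least $2(c-1)$ arcs in total, so $j\le b+2$. Let $\ell$ be a leaf of
$T$, adjacent to $z$. After reversing all arcs of $D$ and $F$ if
necessary, we may assume that $z$ is a source.

By~\eqref{eq:order} we have $n\ge2k$. Hence $0\le b\le a\le n$, and
\[
 (k-1)(2n-k)-\bigl((a+b)n-ab\bigr)=c(n-2k)+(c-1)(k-2c)+2c>0.
\]
As $m(D)>(k-1)(2n-k)$, Lemma~\ref{lem:core} applies. Let $X,Y$ be the
sets it provides.

Embed the tree $T-\ell$, which has $j$ vertices, with its sources in $X$
and its sinks in $Y$ as follows. Map $z$ to any $x\in X$, and add the
other vertices in order of distance from $z$. At each step, the image of
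the parent has more than $b$ neighbours in the required direction and in
the required set. At most $j-2\le b$ vertices other than this image have
been used, so one of these neighbours is free.

Let $W$ be the set of the $j$ vertices used. If $F\ne T$, then
$F-V(T)\in\cF_{k-j}$ embeds in $D-W$ by Lemma~\ref{lem:delete}(i) and
\IH. In either case we have a copy of $F-\ell$ in which $z$ is mapped to
$x$. This copy has exactly $a$ vertices other than $x$, whereas $x$ has
more than $a$ out-neighbours. Map $\ell$ to an unused one.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The embedding assertion is vacuous for $n\le1$, and for $k=1$ it says
only that a digraph with $m(D)>0$ has an arc. For $k\ge2$,
Propositions~\ref{prop:single} and~\ref{prop:no-single} together form
the induction step. This proves the assertion for all $k$ and $n$.

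It remains to deduce the identity. Let $k\dK\in\cF_k$ be the union of
$k$ disjoint arcs. If $n<2k$, then neither $kK_2$ nor $k\dK$ fits on $n$
vertices, and both sides equal $n(n-1)$. Let $n\ge2k$, and consider two
graphs of order $n$. The first is $K_{2k-1}$ together with isolated
vertices, and the second consists of all edges meeting a fixed set of
$k-1$ vertices. Neither contains $kK_2$, and they have
$\binom{2k-1}{2}$ and $(k-1)(n-k/2)$ edges, respectively. Also,
replacing each edge of a $kK_2$-free graph by a digon produces a
$k\dK$-free digraph. With the embedding assertion, these facts give
\[
 g_k(n)\le2\ex(n,kK_2)\le\ex_{\rm dir}(n,k\dK)
 \le\max_{F\in\cF_k}\ex_{\rm dir}(n,F)\le g_k(n),
\]
so equality holds throughout.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The last display recovers the Erd\H{o}s--Gallai formula for
$\ex(n,kK_2)$. Brandt's extremal theorem follows as well: replace each
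edge of the host graph by a digon, and orient the forest from one colour
class to the other.

The argument does not give the sharp bound $(k-1)n$ for antidirected
trees, or the related bound $(|V(F)|-2)n$ of~\cite[Theorem~2.9]{LG26}.
It shows that Theorem~\ref{thm:main} does not depend on them.

\end{document}
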